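\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\EB}{\bb E_{\cl B}}
\newcommand{\EA}{\bb E_{\cl A}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{THE LAPLACIAN MASA AND\\ AUTOMORPHISMS OF THE CAYLEY TREE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Sinclair and Smith proved that the conditional expectation onto the Laplacian
masa $\cl B$ of a free group factor is an asymptotic homomorphism, so that
$\cl B$ is strongly singular and $\delta(\cl B)=1$. We give a short proof in
which the enumeration of words is replaced by a bijection. The bijection comes
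from an automorphism of the Cayley tree which almost commutes with right
translations. Their extension to free products of groups is also recovered.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\bb F_k$ be the free group on $g_1,\ldots,g_k$, where $2\le k<\infty$. The
Laplacian, or radial, subalgebra $\cl B$ of $VN(\bb F_k)$ is the von~Neumann
algebra generated by
\[
w_1=\sum_{i=1}^k (g_i+g_i^{-1}).
\]
It is a maximal abelian self-adjoint subalgebra (masa) by work of Pytlik,
\cite{Py}, and is singular by work of R\u{a}dulescu, \cite{Ra}. Sinclair and
Smith, \cite{SS2}, strengthened both results by showing that the conditional
expectation $\EB$ is an asymptotic homomorphism. They deduced that $\cl B$ is
strongly singular with Popa invariant $1$, and carried these conclusions over
to free products of groups.

The proof in \cite{SS2} sorts the words of a product $xw_ny$, where $w_n$ is
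the sum of the words of length $n$, by the amount of cancellation at each end.
The size of each class is estimated through three coupled recurrences, and the
result is fed into a summability criterion. Freslon and Vergnioux, \cite{FV},
isolated a uniform bound on certain inner products which suffices for the
argument. They prove a quantum group analogue of it, and for $\bb F_k$ they
appeal to counting of the kind done in \cite{SS2}. Another route is through the
description of the $\cl B$-bimodule $L^2(VN(\bb F_k))$ by Dykema and Mukherjee,
\cite{DM}, which rests on the calculations of \cite{Ra}.

The purpose of this paper is to prove the theorem of Sinclair and Smith,
Theorem~\ref{thm5.1}, with no analysis of cancellations, no recurrences for
numbers of words, and no bimodule decomposition. From \cite{SS2} we keep the
idea of comparing $\EB(xby)$ with $\EB(zby)$, for $b\in\cl B$ and words $x,z$ of
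equal length, and then averaging over $z$. We make the comparison by moving $x$
to $z$ with an automorphism of the Cayley tree which fixes the identity and
keeps the label of an edge whenever it can. This pairs off the terms of the two
expectations, apart from boundedly many of each length.

Section~\ref{sec2} fixes the terminology, and Section~\ref{sec3} shows that such
exceptional terms may be neglected. The automorphism is constructed in
Section~\ref{sec4}. The last section contains the main theorem, its
consequences, and the extension to free products. The only result we use
without proof, beyond generalities on von~Neumann algebras and free products,
is Kesten's classical computation of the distribution of $w_1$, which supplies
a unitary in $\cl B$ whose powers tend weakly to $0$.

\section{Preliminaries}\label{sec2}

Let $\cl M$ be a type ${\rm II}_1$ factor with normalized trace $\tr$, and put
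$\|x\|_2=\tr(x^*x)^{1/2}$. For an abelian von~Neumann subalgebra $\cl A$, the
trace preserving conditional expectation $\EA$ is an $\cl A$-bimodule map, and
is the restriction to $\cl M$ of the orthogonal projection onto $L^2(\cl A)$.
Following \cite{SS1}, we call $\EA$ an \emph{asymptotic homomorphism} if some
unitary $v\in\cl A$ satisfies
\begin{equation}\label{eq2.1}
\lim_{|n|\to\infty}\|\EA(xv^ny)-\EA(x)\EA(y)v^n\|_2=0,\qquad x,y\in\cl M,
\end{equation}
and we call $\cl A$ \emph{strongly singular} if every unitary $a\in\cl M$
satisfies
\begin{equation}\label{eq2.2}
\|a-\EA(a)\|_2\le\|\bb E_{a\cl Aa^*}-\EA\|_{\infty,2}.
\end{equation}
Here $\|\phi\|_{\infty,2}=\sup\{\|\phi(x)\|_2\colon \|x\|\le1\}$. Popa's
invariant $\delta(\cl A)$ of a masa, \cite{Po}, is the largest
$\lambda\in[0,1]$ such that
\begin{equation}\label{eq2.3}
\sup\{\|x-\EA(x)\|_2\colon x\in a\cl Aa^*,\ \|x\|\le1\}\ge\lambda\|aa^*\|_2
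\end{equation}
whenever $a\in\cl M$ is a partial isometry for which $a^*a$ and $aa^*$ are
mutually orthogonal projections in $\cl A$.

The elements $g_i^{\pm1}$ of $\bb F_k$ are called letters, words are always
reduced, and $|u|$ is the length of $u$. Let $W_n$ be the set of words of length
$n$ and let $w_n$ be their sum, so that $|W_n|=2k(2k-1)^{n-1}$ for $n\ge1$. Since
$w_1^2=w_2+2kw_0$ and $w_1w_n=w_{n+1}+(2k-1)w_{n-1}$ for $n\ge2$, the $w_n$ span
the polynomials in $w_1$. Thus $L^2(\cl B)$ consists of the functions in
$\ell^2(\bb F_k)$ which are constant on each $W_n$, and $\EB$ averages over these
sets:
\begin{equation}\label{eq2.4}
\EB(u)=\frac1{|W_n|}\sum_{z\in W_n}z,\qquad u\in W_n.
\end{equation}
Each $b\in\cl B$ has a $\|\cdot\|_2$-convergent expansion
$b=\sum_{u\in\bb F_k}b(u)u$ in which $b(u)$ depends only on $|u|$. In
particular,
\begin{equation}\label{eq2.5}
|b(u)|\le\|b\|_2\,|W_n|^{-1/2},\qquad u\in W_n.
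\end{equation}

The distribution of $w_1$ with respect to the trace is absolutely continuous,
\cite{Ke}. By the Riemann--Lebesgue lemma, the unitary
\[
v=\exp(iw_1)\in\cl B
\]
therefore satisfies $v^n\to0$ weakly as $|n|\to\infty$. From now on $v$ denotes
this unitary.

\section{Thin sets}\label{sec3}

\begin{defn}\label{defn3.1}
A set $Z\subseteq\bb F_k$ is \emph{thin} if $\sup_n|Z\cap W_n|<\infty$.
$\hfill\square$
\end{defn}

Subsets and finite unions of thin sets are thin. So is any translate $xZy$ of a
thin set by $x,y\in\bb F_k$, because $|xuy|$ and $|u|$ differ by at most
$|x|+|y|$.

The next criterion is modelled on those for subgroup algebras in
\cite[Theorem~4.2]{SS1} and \cite[Theorem~3.5]{JS}, where the exceptional sets
are finite. We state it for a group factor $VN(G)$ with $G\supseteq\bb F_k$, and
write
\[
\Phi_b(x,y)=\EB(xby)-\EB(x)\EB(y)b,\qquad b\in\cl B,\quad x,y\in VN(G).
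\]

\begin{lem}\label{lem3.2}
Suppose that for each pair $x,y\in G$ there is a thin set $Z$ such that
\begin{equation}\label{eq3.1}
\|\Phi_b(x,y)\|_2\le2\sum_{u\in Z}|b(u)|,\qquad b\in\cl B.
\end{equation}
Then $\|\Phi_{b_n}(x,y)\|_2\to0$ for all $x,y\in VN(G)$ and every sequence
$(b_n)$ in the unit ball of $\cl B$ which tends weakly to $0$. In particular,
$\EB$ is an asymptotic homomorphism.
\end{lem}

\begin{proof}
We have $b_n(u)\to0$ for each $u$, and $|b_n(u)|\le|W_{|u|}|^{-1/2}$ by
\eqref{eq2.5}. This bound decreases geometrically with $|u|$, so it is summable
over any thin set. Dominated convergence gives the conclusion for $x,y\in G$,
and hence for $x,y\in\bb CG$. Since $\|\Phi_{b_n}(x,y)\|_2$ is at most
$2\|x\|_2\|y\|$ and also at most $2\|x\|\,\|y\|_2$, approximation in
$\|\cdot\|_2$, first of $x$ and then of $y$, extends it to $VN(G)$. The choices
$b_n=v^n$ and $b_n=v^{-n}$ give \eqref{eq2.1}.
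\end{proof}

\section{Automorphisms of the Cayley tree of $\pmb{\bb F_k}$}\label{sec4}

The Cayley tree has vertex set $\bb F_k$, with $g$ joined to $gr$ for each letter
$r$, and its metric is $d(g,h)=|g^{-1}h|$. We take $e$ as the root. If $g$ ends
in the letter $s$, then its parent is $gs^{-1}$ and its children are the words
$gr$ with $r\ne s^{-1}$. The map in the following lemma is an automorphism of
this graph, and need not respect the group law.

\begin{lem}\label{lem4.1}
Let $x,z\in\bb F_k$ have the same length. There is an automorphism $\theta$ of
the Cayley tree such that $\theta(e)=e$, $\theta(x)=z$, and the set
\[
\{g\in\bb F_k\colon\ \theta(gy)\ne\theta(g)y\}
\]
is thin for each $y\in\bb F_k$.
\end{lem}

\begin{proof}
We may assume that $\ell=|x|\ge1$. To specify an automorphism fixing $e$, we work
outwards from the root and choose, for each $g$, a bijection from the children of
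$g$ onto the children of $\theta(g)$. For $|g|<\ell$, make any choices which send
the initial segments of $x$ to those of $z$. For $|g|\ge\ell$, let $s$ and $t$ be
the last letters of $g$ and $\theta(g)$ respectively, and put
\begin{equation}\label{eq4.1}
\theta(gr)=\theta(g)r\qquad\text{for all letters } r\notin\{s^{-1},t^{-1}\}.
\end{equation}
If $s=t$, this matches all the children. If $s\ne t$, we call $g$ \emph{bad}. One
child then remains on each side, and we put $\theta(gt^{-1})=\theta(g)s^{-1}$.

A child matched by \eqref{eq4.1} is not bad, since it and its image both end in
$r$. So, from level $\ell$ on, only bad vertices have bad children, and each has
at most one. The number of bad vertices in $W_n$ is therefore non-increasing for
$n\ge\ell$, and the set $D$ of vertices which are bad or of length less than
$\ell$ is thin.

If $g\notin D$, then $\theta(gr)=\theta(g)r$ for every letter $r$. Indeed, the
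only letter not covered by \eqref{eq4.1} is $r=s^{-1}=t^{-1}$, and then both
sides are the parent of $\theta(g)$. Hence, for a word $y=y_1\ldots y_m$, we have
$\theta(gy)=\theta(g)y$ unless one of $g,\ gy_1,\ \ldots,\ gy_1\ldots y_{m-1}$
lies in $D$. The exceptional $g$ thus lie in a union of $m$ translates of $D$,
which is thin.
\end{proof}

\begin{rem}\label{rem4.2}
Describing a tree automorphism by its local action on edge labels is a standard
device, see Burger and Mozes, \cite{BM}, and automorphisms whose local action is
prescribed outside a finite set were studied by Le~Boudec, \cite{LB}. The rule
\eqref{eq4.1} can also be read as the classical coupling of two Markov chains,
here non-backtracking walks, which move together once their states agree.
$\hfill\square$
\end{rem}

\section{Asymptotic homomorphisms}\label{sec5}

The three theorems of this section are those of \cite[Section~5]{SS2}.

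\begin{thm}\label{thm5.1}
For every $k\ge2$, the conditional expectation of $VN(\bb F_k)$ onto the
Laplacian subalgebra $\cl B$ is an asymptotic homomorphism.
\end{thm}

\begin{proof}
Fix $x,y\in\bb F_k$. Given $z\in W_{|x|}$, take $\theta$ from Lemma~\ref{lem4.1}
and define a permutation $\sigma$ of $\bb F_k$ by $\sigma(u)=z^{-1}\theta(xu)$.
Since $\theta$ is an isometry,
\begin{equation}\label{eq5.1}
|\sigma(u)|=d(\theta(x),\theta(xu))=|u|
\end{equation}
for all $u$. Since $\theta$ also fixes $e$,
\begin{equation}\label{eq5.2}
|z\sigma(u)y|=|\theta(xu)y|=|\theta(xuy)|=|xuy|
\end{equation}
for all $u$ outside a thin set $Z$. By taking a finite union, we may use the same
$Z$ for every $z\in W_{|x|}$.

Let $b\in\cl B$. By \eqref{eq5.1}, $b=\sum_ub(u)u=\sum_ub(u)\sigma(u)$, and so
\begin{equation}\label{eq5.3}
\EB(xby)-\EB(zby)=\sum_{u\in\bb F_k}b(u)\bigl(\EB(xuy)-\EB(z\sigma(u)y)\bigr).
\end{equation}
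The expectation of a word depends only on its length, so the terms with
$u\notin Z$ vanish by \eqref{eq5.2}. Thus \eqref{eq5.3} has $\|\cdot\|_2$-norm at
most $2\sum_{u\in Z}|b(u)|$. By \eqref{eq2.4}, the average of $\EB(zby)$ over
$z\in W_{|x|}$ is
\[
\EB(\EB(x)by)=\EB(x)\EB(y)b.
\]
Averaging \eqref{eq5.3} therefore gives \eqref{eq3.1}, and Lemma~\ref{lem3.2}
applies.
\end{proof}

The next result is a formal consequence of \eqref{eq2.1}, by
\cite[Theorem~4.7]{SS1}. We include that argument for completeness.

\begin{thm}\label{thm5.2}
The Laplacian subalgebra $\cl B$ is a strongly singular masa in $VN(\bb F_k)$,
and $\delta(\cl B)=1$.
\end{thm}

\begin{proof}
If $a$ is unitary, then evaluation at $av^na^*$ gives
\[
\|\bb E_{a\cl Ba^*}-\EB\|_{\infty,2}^2\ge\|av^na^*-\EB(av^na^*)\|_2^2
=1-\|\EB(av^na^*)\|_2^2.
\]
By \eqref{eq2.1}, the last expression converges to
\[
1-\|\EB(a)\EB(a^*)\|_2^2\ge1-\|\EB(a)\|_2^2=\|a-\EB(a)\|_2^2.
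\]
This proves \eqref{eq2.2}. In particular, every unitary commuting with $\cl B$
lies in $\cl B$, so $\cl B$ is a masa.

Now let $a$ be a partial isometry such that $p=a^*a$ and $q=aa^*$ are mutually
orthogonal projections in $\cl B$. Then $\EB(a)=q\EB(a)p=0$, so the contractions
$x_n=av^na^*$ satisfy $\|\EB(x_n)\|_2\to0$. As $x_n^*x_n=q$, we obtain
$\|x_n-\EB(x_n)\|_2\to\|q\|_2$, which gives \eqref{eq2.3} with $\lambda=1$.
\end{proof}

\begin{rem}\label{rem5.3}
The proof of Theorem~\ref{thm5.1} also yields the rate of decay found in
\cite[(5.10)]{SS2}. For $b=w_n$, the sum in \eqref{eq5.3} has at most
$C=\sup_j|Z\cap W_j|$ non-zero terms, and these involve only words of length at
least $n-|x|-|y|$. Since $\|\EB(g)\|_2=|W_{|g|}|^{-1/2}$ for $g\in\bb F_k$, it
follows that
\[
\|\EB(xw_ny)-\EB(x)\EB(y)w_n\|_2\le2C(2k-1)^{(|x|+|y|)/2}\|w_n\|_2^{-1}
\]
whenever $n>|x|+|y|$. $\hfill\square$
\end{rem}

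Finally, let $G=G_1*\cdots*G_m$ be a free product of countable discrete groups,
let $2\le k\le m$, and let $g_i\in G_i$ have infinite order for $1\le i\le k$.
These elements generate a copy of $\bb F_k$ in $G$, so the algebra $\cl B$
generated by $\sum_{i=1}^k(g_i+g_i^{-1})$ lies in the factor $VN(G)$. The
expectation $\EB$ is given by \eqref{eq2.4} on $\bb F_k$ and vanishes on
$G\setminus\bb F_k$.

\begin{thm}\label{thm5.4}
The conditional expectation of $VN(G)$ onto $\cl B$ is an asymptotic
homomorphism. Moreover, $\cl B$ is a strongly singular masa in $VN(G)$ with
$\delta(\cl B)=1$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem3.2} and the proof of Theorem~\ref{thm5.2}, it is enough to
verify \eqref{eq3.1} for $x,y\in G$. This has been done when both lie in
$\bb F_k$. Otherwise $\EB(x)\EB(y)=0$, and so
\[
\Phi_b(x,y)=\sum_{u\in Z}b(u)\EB(xuy),\qquad\text{where }
Z=\{u\in\bb F_k\colon xuy\in\bb F_k\}.
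\]
We show that $Z$ is thin. It is empty if exactly one of $x,y$ lies in $\bb F_k$,
so suppose that neither does.

Call the terms of the free product normal form of an element its syllables. An
element of $G$ belongs to $\bb F_k$ precisely when all its syllables do.
Multiplying $x$ on the right, or $y$ on the left, by an element of $\bb F_k$ only
translates $Z$. We may therefore assume that the last syllable $s$ of $x$ and the
first syllable $t$ of $y$ lie outside $\bb F_k$. Let $G_i$ be the free factor
containing $s$, and put $H=G_i\cap\bb F_k$. This group is $\langle g_i\rangle$ if
$i\le k$ and is trivial otherwise, so it is thin. We claim that $Z\subseteq H$.

Any $u\in\bb F_k\setminus H$ can be written as $hu'$, where $h\in H$, $u'\ne e$,
and the first syllable of $u'$ is not in $G_i$. The last syllable of $u'$ lies in
$\bb F_k$ and so is not $t^{-1}$. Hence $u'y$ also begins with a syllable outside
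$G_i$. The last syllable $sh$ of $xh$ is therefore a syllable of
$xuy=(xh)(u'y)$. Since $sh\notin\bb F_k$, we conclude that $u\notin Z$.
\end{proof}

\end{document}
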